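\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,booktabs,bm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vth}{\bm{\theta}}
\newcommand{\thall}{\vth_{\text{all1}}}
\newcommand{\ththr}{\vth_{\text{thr}}^{(u)}}
\newcommand{\pmark}{\mathcal{P}_{\text{mark}}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Simple and Joint Capacities of Fingerprinting and Group Testing:
Bounds for All Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compare simple and joint decoding for arbitrary channels with $c$ colluders
or defectives. Laarhoven computed both capacities for a list of models, and
found that they differ asymptotically by a factor $\log_2 e$ in classical
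group testing.

For simple decoding, we prove that for every $c$ the classical model has the
largest capacity of all channels. Threshold group testing has simple capacity
above $1/(\pi c\ln 2)$ for every threshold, and we find the exact order of
the excess.

For joint decoding, we prove that the gain over simple decoding is less than
a factor $6.37$ for every monotone channel and every $c$. This constant cannot
be lowered below $\pi\ln2\approx2.18$. Without monotonicity, the largest gain
is $(2\ln2+o(1))c$ under the marking assumption and $4^{c+O(\log c)}$ in
general.
\end{abstract}

\section{Introduction}

\subsection{Fingerprinting}

A distributor who sells the same content to $n$ users can hide a different
binary word in each copy. If $c$ users splice their copies into a forgery, the
distributor would like to identify them from the word left in it. The hidden
words should be as short as possible.

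\subsection{Group testing}

In group testing~\cite{dorfman}, $c$ out of $n$ items are defective, and they
must be found by testing pools of items. A classical test reports whether its
pool contains a defective. More realistic tests are noisy, or react only when
the number of defectives reaches a threshold. Items play the role of users,
and the number of tests plays the role of the code length.

\subsection{Model}

We use the model of~\cite{huang,laarhoven}, in which the distributor knows
$c$ and the channel.

\subsubsection{Encoder}
All code symbols are independent, and equal $1$ with probability $p$ and $0$
with probability $q=1-p$. For a known channel, nothing is gained by varying
the bias $p$ between positions. In a given position the colluders hold
symbols $X_1,\dots,X_c$, with sum $Z$.

\subsubsection{Collusion channel}
The output $Y\in\{0,1\}$ satisfies $\pr(Y=1\mid Z=z)=\theta_z$, where
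$\vth\in[0,1]^{c+1}$. We exclude constant vectors, whose capacities are zero.
A channel is \emph{monotone} if $\theta_0\le\dots\le\theta_c$, and
\emph{deterministic} if $\vth\in\{0,1\}^{c+1}$. The set $\pmark$ consists of
the channels that obey the marking assumption $\theta_0=0$,
$\theta_c=1$~\cite{boneh}.

For $1\le u\le c$, the threshold channel $\ththr$ outputs $1$ exactly when
$Z\ge u$. The case $u=1$ is classical group testing, or the all-$1$ attack
$\thall$. The case $u=c$ is the all-$0$ attack.

\subsubsection{Decoder}
A simple decoder judges each user separately, whereas a joint decoder may use
the whole code. We measure mutual information, the binary entropy $h$ and the
binary divergence $d(\cdot\|\cdot)$ in nats, and set
\begin{align}
K^s(p)=c\,I(X_1;Y),\qquad K^j(p)=I(Z;Y).
\end{align}
The simple and joint capacities, in bits, are
\begin{align}
C^s(\vth)=\frac{\max_pK^s(p)}{c\ln2},\qquad
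C^j(\vth)=\frac{\max_pK^j(p)}{c\ln2}.
\end{align}
Independence of the symbols gives $K^s\le K^j\le H(Y)\le\ln2$. For fixed $c$
and large $n$, a capacity $C$ corresponds to a code length of about
$(\log_2n)/C$. We call $C^j/C^s$ the \emph{gap}.

\subsection{Related work}

Simple decoding goes back to Malyutov and Mateev~\cite{malyutov}; see
also~\cite{decoders,scarlett}. Huang and Moulin~\cite{huang} studied both
capacities when the attack is unknown. The closest work to ours is that of
Laarhoven~\cite{laarhoven}, who evaluated them for specific channels. In
particular, he showed that
\begin{align}
C^s(\thall)=\frac{\ln2}{c}+O(c^{-2}), \label{eq:all1}
\end{align}
that majority voting has $C^s\sim1/(\pi c\ln2)$, and that every deterministic
channel in $\pmark$ has $C^j=1/c$. For general thresholds his table places
$cC^s$ between $0.46$ and $0.69$, on the basis of interpolation and numerical
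evidence.

Cheng, Jaggi and Zhou~\cite{cheng} considered arbitrary monotone channels, and
compared the number of tests used by a simple decoder with a lower bound for
all decoders. Their bounds have the same order when $\theta_0$ and $\theta_c$
are fixed constants in $(0,1)$, and for several specific models. For general
monotone channels they are shown to agree within a factor $c^{1+o(1)}$. Recent
work on threshold group testing~\cite{hofstad,coja,tran} concerns the number
of tests needed when $c$ grows with $n$. Sums of coordinate-wise mutual
informations also occur in~\cite{courtade,javanmard}, for unbiased inputs and
without symmetry; the maximizers there depend on a single coordinate.

\subsection{Contributions and outline}

We replace the model-by-model comparison of~\cite{laarhoven} by bounds for
whole classes of channels, listed in Table~\ref{tab:results}.
Section~\ref{sec:simple} treats simple capacities and Section~\ref{sec:joint}
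compares them with joint capacities. The main results are
Theorems~\ref{thm:max} and~\ref{thm:gap}, both valid for every $c$. We do not
determine the best constant in Theorem~\ref{thm:gap}.
Section~\ref{sec:discussion} discusses the results, and
Section~\ref{sec:open} states what remains open.

\begin{table}[!t]
\renewcommand{\arraystretch}{1.25}
\caption{The results of this paper. Here $k=\min\{u,c+1-u\}$.
\label{tab:results}}
\centering
\begin{tabular}{llll}\toprule
Channels & Result & Tightness & Reference\\ \midrule
all & $C^s\le C^s(\thall)$ & exact for every $c$ & Theorem~\ref{thm:max}\\
threshold & $C^s=(1+\Theta(1/k))/(\pi c\ln2)$ & both directions
  & Proposition~\ref{prop:thr}\\ \midrule
deterministic, in $\pmark$ & gap $\ge\log_2e-O(1/c)$ & attained by $\thall$
  & Corollary~\ref{cor:det}\\
threshold & gap $<\pi\ln2$ & approached as $k\to\infty$
  & Corollary~\ref{cor:det}\\
monotone & gap $<6.37$ & best constant $\ge\pi\ln2$ & Theorem~\ref{thm:gap}\\
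$\pmark$ & gap $\le(2\ln2+o(1))c$ & attained & Proposition~\ref{prop:mark}\\
all & gap $\le4^{c+O(\log c)}$ & attained & Proposition~\ref{prop:exp}\\
\bottomrule
\end{tabular}
\end{table}

\section{Simple capacities}
\label{sec:simple}

Let $Z'$ be binomial with parameters $c-1$ and $p$, and let
$a=\E\theta_Z$, $a_0=\E\theta_{Z'}$ and $a_1=\E\theta_{Z'+1}$. Then
\begin{align}
K^s=cp\,d(a_1\|a)+cq\,d(a_0\|a). \label{eq:Ks}
\end{align}
We write $b=1-a$ and $\Delta=a_1-a_0$, so that $a_1=a+q\Delta$,
$a_0=a-p\Delta$ and $da/dp=c\Delta$. We also use
\begin{align*}
\mu=cp,\quad \sigma=\sqrt{cpq},\quad \gamma=\frac{q-p}{\sigma},\quad
W=\frac{Z-\mu}{\sigma},\quad S=\E[W\theta_Z]=\sigma\Delta,\quad
Q=\frac{S^2}{ab}.
\end{align*}
The number $Q$ is the squared correlation of $Z$ and $Y$. In particular
$|S|\le\frac12$. Pinsker's inequality applied to~\eqref{eq:Ks} gives
\begin{align}
K^s\ge2S^2. \label{eq:pinsker}
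\end{align}

For finer estimates we use the decreasing function
\begin{align*}
g(\xi)=\frac{(1+\xi)\ln(1+\xi)-\xi}{\xi^2}=\int_0^1\frac{1-r}{1+r\xi}\,dr
\qquad(\xi\ge-1),
\end{align*}
which has $g(-1)=1$ and $g(0)=\frac12$. Let $\xi$ be a random variable that
takes the values
\begin{align*}
\frac{q\Delta}{a},\quad-\frac{q\Delta}{b},\quad-\frac{p\Delta}{a},\quad
\frac{p\Delta}{b}\qquad\text{with probabilities}\qquad qb,\quad qa,\quad
pb,\quad pa.
\end{align*}
The four numbers $1+\xi$ are the ratios
$\pr(X_1=x,Y=y)/(\pr(X_1=x)\pr(Y=y))$. Summing the mutual information over
these four cells, we obtain
\begin{align}
K^s=Q\,\E g(\xi)\ge\frac{Q}{2+\frac23\E\xi},\qquad
\E\xi=\frac{\gamma S(b-a)}{ab}. \label{eq:cells}
\end{align}
The inequality is Jensen's, since the density $2(1-r)$ on $[0,1]$ has mean
$\frac13$.

We also need Stirling's formula in its two standard forms. For $x>0$,
\begin{align}
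\begin{aligned}
\ln\Gamma(x+1)&=(x+\tfrac12)\ln x-x+\tfrac12\ln2\pi+\rho_1(x),
&&0<\rho_1(x)<\tfrac1{12x},\\
\ln\Gamma(x+\tfrac12)&=x\ln x-x+\tfrac12\ln2\pi-\rho_2(x),
&&0<\rho_2(x)<\tfrac1{24x},
\end{aligned}\label{eq:stirling}
\end{align}
and $\rho_2(x)\sim1/(24x)$ as $x\to\infty$.

\subsection{Threshold channels}

For $\ththr$ we have $\Delta=\binom{c-1}{u-1}p^{u-1}q^{c-u}$. We first show
that the limiting constant of majority voting is a lower bound for all
thresholds, and that it governs every threshold far from the two ends.

\begin{proposition}\label{prop:thr}
Let $1\le u\le c$ and $k=\min\{u,c+1-u\}$. With absolute implied constants,
\begin{align}
\frac{1}{\pi c\ln2}<C^s(\ththr)
=\frac{1}{\pi c\ln2}\left(1+\Theta\Big(\frac1k\Big)\right).
\end{align}
For fixed $u$ and $c\to\infty$, with $N_\lambda$ Poisson of mean $\lambda$,
\begin{align}
(c\ln2)\,C^s(\ththr)\to\max_{\lambda>0}\
\lambda\,d\big(\pr(N_\lambda\ge u-1)\,\|\,\pr(N_\lambda\ge u)\big).
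\label{eq:poisson}
\end{align}
\end{proposition}

\begin{IEEEproof}
Put $v=u-\frac12$. By~\eqref{eq:stirling},
\begin{align}
S^2=\frac1{2\pi}\exp\Big(-2c\,d\big(\tfrac vc\|p\big)
+2\rho_1(c)+2\rho_2(v)+2\rho_2(c-v)\Big). \label{eq:S}
\end{align}
Taking $p=v/c$ in~\eqref{eq:pinsker} gives
$\pi K^s>\exp(2\rho_2(k-\frac12))$. This proves the lower bounds.

For the upper bound we may assume that $k$ is large. At a maximizing $p$ we
have $h(a)\ge K^s>1/\pi$, so $a,b>0.09$. Chebyshev's inequality then gives
$|v-\mu|\le4\sigma+1$. Since $\sigma^2\le\min\{\mu,c-\mu\}\le2\sigma^2$, it
follows that $\sigma^2=\Theta(k)$ and that $\zeta=(v-\mu)/\sigma$ is bounded.

Let $\Phi$ be the standard normal distribution function, and let
$\delta=|\zeta|/\sigma+1/\sigma^2$. Taylor's theorem gives
$2c\,d(\frac vc\|p)=\zeta^2+O(\delta)$. The Berry--Esseen theorem gives
$b=\Phi(\zeta)+O(1/\sigma)$. Hence $b-a=O(|\zeta|+1/\sigma)$ and
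$ab=\Phi(\zeta)\Phi(-\zeta)+O(\delta)$. Moreover $\xi=O(1/\sigma)$ and
$\E\xi=O(\delta)$, so $\E g(\xi)=\frac12+O(\delta)$.
By~\eqref{eq:cells} and~\eqref{eq:S},
\begin{align*}
\pi K^s=\frac{e^{-\zeta^2}}{4\Phi(\zeta)\Phi(-\zeta)}\,(1+O(\delta)).
\end{align*}
P\'olya's inequality~\cite{polya} states that
$4\Phi(\zeta)\Phi(-\zeta)\ge e^{-2\zeta^2/\pi}$. Therefore
\begin{align*}
\ln(\pi K^s)\le-(1-2/\pi)\zeta^2+O(|\zeta|/\sigma+1/\sigma^2)\le O(1/k).
\end{align*}

For fixed $u$, the bounds $\mu\ge a>0.09$ and $|v-\mu|\le4\sqrt\mu+1$ confine
the maximizing $\mu$ to a compact subset of $(0,\infty)$. On such sets the
Poisson approximation is uniform, and the second term of~\eqref{eq:Ks} is
$O(cp^2)=o(1)$. This gives~\eqref{eq:poisson}.
\end{IEEEproof}

To compare thresholds for every $c$ we need explicit upper bounds. The first
concerns the correlation.

\begin{lemma}\label{lem:Q}
For every threshold channel and every $p\le\frac12$, we have
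$Q\le\frac2\pi e^{1/(4\mu)}$.
\end{lemma}

\begin{IEEEproof}
Put $t=\ln(p/q)$ and $f(t)=da/dt=\sigma S$. Then
$f(t)\propto e^{ut}(1+e^t)^{-c-1}$, and
\begin{align*}
a=\int_0^\infty f(t-r)\,dr,\qquad b=\int_0^\infty f(t+r)\,dr,\qquad
\frac{f(t-r)f(t+r)}{f(t)^2}=\big(1+4pq\sinh^2\tfrac r2\big)^{-c-1}.
\end{align*}
The Cauchy--Schwarz inequality and the substitution $x=2\sigma\sinh(r/2)$ give
\begin{align*}
Q^{-1/2}=\frac{\sigma\sqrt{ab}}{f(t)}\ge\int_0^\infty
\Big(1+\frac{x^2}{c}\Big)^{-(c+1)/2}
\Big(1+\frac{x^2}{4\sigma^2}\Big)^{-1/2}dx.
\end{align*}
Note that $1/(4\sigma^2)=1/c+\gamma^2/4$. By the weighted AM--GM inequality,
the integrand is at least $(1+\beta x^2)^{-(c+2)/2}$, where
$\beta=(1+\gamma^2/4)/c$. Integrating and using~\eqref{eq:stirling}, we get
\begin{align*}
Q\le\frac{4\beta}{\pi}\,\frac{\Gamma(c/2+1)^2}{\Gamma(c/2+\frac12)^2}
\le\frac2\pi\exp\Big(\frac1{2c}+\frac{\gamma^2}4\Big).
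\end{align*}
For $p\le\frac12$ we have $\gamma^2\le(1-2p)/\mu=1/\mu-2/c$, which finishes
the proof.
\end{IEEEproof}

\begin{lemma}\label{lem:inner}
If $2\le u\le c-1$, then $K^s(p)<0.48$ for all $p$.
\end{lemma}

\begin{IEEEproof}
Exchanging the two symbols replaces $(p,u)$ by $(q,c+1-u)$, so we may assume
$p\le\frac12$. Since $K^s\le h(a)$ and $h(0.185)<0.479$, we may also assume
$0.185\le a,b\le0.815$. Put
\begin{align*}
x=q\Delta/b,\qquad x'=p\Delta/a,\qquad \eps(x)=g(-x)-\tfrac12 .
\end{align*}
The function $\eps$ is increasing. Since $g\le\frac12$ on positive arguments,
\eqref{eq:cells} gives
\begin{align}
K^s\le Q\big(\tfrac12+E\big),\qquad E=qa\,\eps(x)+pb\,\eps(x').
\label{eq:E}
\end{align}
We need three estimates.

\emph{(i) Both $x$ and $x'$ are at most $0.76$.} Let
$b_1=b_1(p)=\pr(Z'\le u-2)$, so that $b/b_1=1/(1-x)$. Write
$X_i=\mathbf 1\{U_i\le p\}$ with independent uniform $U_i$. Let $U=\min_iU_i$,
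and let $V=(1-U)^c$, which is again uniform.

If $U\le p$, then given $U$ the other $c-1$ symbols are independent with bias
$p'=1-q/(1-U)\le p$. The ratio $b_1(p)/q^{c-1}$ is a polynomial in $p/q$ with
positive coefficients, so it is nondecreasing in $p$. Hence
\begin{align*}
\pr(Y=0\mid U)=b_1(p')\le b_1(1-U)^{-(c-1)}\le b_1/V.
\end{align*}
If $U>p$, then $V<q^c\le b_1$, and the bound $\pr(Y=0\mid U)\le b_1/V$ is
trivial. Thus $b\le\E\min\{1,b_1/V\}=b_1(1-\ln b_1)$. With $r=1/(1-x)$ this
rearranges to $b\le re^{1-r}$, which is less than $0.176$ when $x\ge0.76$. So
$x\le0.76$. Because $u\le c-1$, exchanging the symbols gives the same bound
for $x'$.

\emph{(ii) We have $x\le\mu/(1+\mu)$ and $a\le\mu/2$.} The second bound is
Markov's inequality. For the first,
\begin{align*}
1-x=\frac{\E[Z\mid Z<u]}{\mu}\ge\frac{\E[Z\mid Z\le1]}{\mu}
=\frac1{q+\mu}\ge\frac1{1+\mu}.
\end{align*}

\emph{(iii) We have $Q\le0.8175$.} For $\mu\ge1$ this follows from
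Lemma~\ref{lem:Q}. For $\mu\le1$, put $P_z=\pr(Z=z)$. The outcomes $Z=0$ and
$Z=1$ both give $Y=0$, so
\begin{align*}
1-Q=\frac{\E\Var(Z\mid Y)}{\sigma^2}\ge\frac{P_0P_1}{\sigma^2(P_0+P_1)}
=\frac{q^{c-1}}{q+\mu}\ge\frac1{2e}>0.1825 .
\end{align*}

By (i), both $\eps(x)$ and $\eps(x')$ are at most $0.223$. Since $p\le\frac12$,
it follows that $E\le\max\{a\eps(x),\,0.1115\}$. Together with (i)--(iii) and
Lemma~\ref{lem:Q}, this gives the last five rows of the following table of
upper bounds.
\begin{center}
\begin{tabular}{ccccccc}\toprule
$\mu$ & $Q$ & $a$ & $x$ & $\eps(x)$ & $E$ & $Q(\frac12+E)$\\ \midrule
$(0,1.2]$      & $0.8175$ & $0.6$   & $6/11$ & $0.129$ & $0.0871$ & $0.47996$\\
$[1.2,1.5]$    & $0.7841$ & $0.75$  & $3/5$  & $0.149$ & $0.1118$ & $0.47972$\\
$[1.5,1.8]$    & $0.7521$ & $0.815$ & $9/14$ & $0.166$ & $0.1353$ & $0.47781$\\
$[1.8,2]$      & $0.7315$ & $0.815$ & $2/3$  & $0.177$ & $0.1443$ & $0.47131$\\
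$[2,2.5]$      & $0.7214$ & $0.815$ & $5/7$  & $0.199$ & $0.1622$ & $0.47772$\\
$[2.5,\infty)$ & $0.7036$ & $0.815$ & $0.76$ & $0.223$ & $0.1818$ & $0.47972$\\
\bottomrule
\end{tabular}
\end{center}
In the first row $p\le0.4$, because $c\ge3$. The bound
$E\le0.129\,qa+0.223\,pb$ is affine in $p$ for fixed $a$, so there
\begin{align*}
E\le\max\{0.129a,\ 0.0774a+0.0892b\}\le0.0871 .
\end{align*}
The lemma now follows from~\eqref{eq:E}.
\end{IEEEproof}

\subsection{Arbitrary channels}

We can now identify the channels that are most favourable to a simple decoder.

\begin{theorem}\label{thm:max}
For every $c\ge1$ and every channel $\vth$,
\begin{align}
C^s(\vth)\le C^s(\thall).
\end{align}
Equality holds only for the all-$1$ attack, the all-$0$ attack, and the two
channels obtained from them by flipping the output.
\end{theorem}

\begin{IEEEproof}
First take $\thall$ with $q=e^{-x}$, where $x=(\ln2)/c$. Then $a=\frac12$,
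$a_1=1$ and $a-a_0=p/(2q)$. We apply Pinsker's inequality to the second term
of~\eqref{eq:Ks}, and use $p\ge x-x^2/2$ and $p^2/q\ge x^2$. This gives
\begin{align}
K^s\ge cp\ln2+\frac{cp^2}{2q}\ge(\ln2)^2+\frac{cx^2}{2}(1-\ln2)>0.48.
\label{eq:or}
\end{align}

Now fix $p$. As $\vth$ ranges over the whole cube $[0,1]^{c+1}$, the pair
$(a_0,a_1)$ ranges over a convex polygon. A linear functional on this polygon
has the form
\begin{align*}
\lambda_0a_0+\lambda_1a_1=\sum_z\pr(Z=z)
\Big(\lambda_0\frac{c-z}{cq}+\lambda_1\frac z{cp}\Big)\theta_z .
\end{align*}
If the functional has a unique maximum, then none of these coefficients
vanishes, and their sign changes at most once. Each vertex therefore has a
unique preimage, which is a constant vector, a threshold channel or a flipped
threshold channel. Mutual information is convex in $(a_0,a_1)$ and is
unchanged by flipping the output. Hence $C^s(\vth)\le\max_uC^s(\ththr)$. By
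Lemma~\ref{lem:inner} and~\eqref{eq:or}, this maximum is attained exactly at
$u=1$ and $u=c$.

Suppose that equality holds, and take a maximizing $p$. Then $(a_0,a_1)$ is a
mixture of vertices that all have maximal $K^s$. Equality in the log-sum
inequality forces their vectors $(a_0,a_1)$ to be parallel, and also their
vectors $(1-a_0,1-a_1)$. These two vectors are linearly independent and sum to
$(1,1)$, so the vertices coincide. Thus $\vth$ is one of the four channels
listed.
\end{IEEEproof}

With~\eqref{eq:all1}, this shows that no channel has a simple capacity above
$(\ln2+O(1/c))/c$. In particular, the upper bound $0.69/c$ suggested
in~\cite{laarhoven} for the three threshold models holds asymptotically,
whatever the test does between its lower and upper thresholds.

\section{Joint capacities}
\label{sec:joint}

\subsection{Deterministic channels}

For deterministic channels the previous section gives sharp bounds on the gap.

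\begin{corollary}\label{cor:det}
Among deterministic channels in $\pmark$, the smallest gap is that of
$\thall$, which equals $\log_2e+O(1/c)$. Every threshold channel has a gap
below $\pi\ln2$, and this gap tends to $\pi\ln2$ as $k\to\infty$. The upper
bound $\pi\ln2$ remains valid if the output of a threshold channel is flipped
with probability $r<\frac12$.
\end{corollary}

\begin{IEEEproof}
Deterministic channels in $\pmark$ have $C^j=1/c$
\cite[Lemma~1]{laarhoven}, so Theorem~\ref{thm:max}, \eqref{eq:all1} and
Proposition~\ref{prop:thr} give the first two claims. Flipping the output
multiplies $S$ by $1-2r$. Hence $\max K^s>(1-2r)^2/\pi$
by~\eqref{eq:pinsker} and~\eqref{eq:S}, while
$K^j\le\ln2-h(r)\le(1-2r)^2\ln2$.
\end{IEEEproof}

\subsection{Monotone channels}

For a general monotone channel both capacities can be arbitrarily small, and
at a fixed bias the ratio $K^j/K^s$ is unbounded. We show that it is bounded
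at the bias that is best for joint decoding.

\begin{theorem}\label{thm:gap}
Let $c\ge1$, let $\vth$ be monotone, and let $p$ maximize $K^j$. Then
$K^j(p)\le A\,K^s(p)$, where
\begin{align*}
A=\tfrac83\Big(1+\sqrt{1+e^2/8}\Big)<6.37 .
\end{align*}
In particular, $C^s(\vth)\le C^j(\vth)<6.37\,C^s(\vth)$.
\end{theorem}

The optimality of $p$ will let us insert a weight that is negative in both
tails of $Z$. Convexity then reduces the problem to one inequality for each
threshold, which we prove first. Fix $p$, and define
\begin{align}
\frac1\kappa=\frac32\Big(1+\frac1{4\sigma^2}-\frac{\gamma^2}{36}\Big),\qquad
w=1-\kappa\Big(W^2-\frac23\gamma W-1\Big).
\end{align}
Then $\kappa>0$, because $\gamma^2\le1/\sigma^2$, and $\E w=1$. For
$1\le u\le c$, put
\begin{gather*}
G_u=\pr(Z\ge u),\qquad s_u=\E[W;Z\ge u],\qquad \omega_u=\E[w;Z\ge u],\\
m_u^+=\frac{s_u}{G_u}=\E[W\mid Z\ge u],\qquad
m_u^-=\frac{s_u}{1-G_u}=-\E[W\mid Z<u].
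\end{gather*}
Here $0<s_u\le\frac12$. The sequence $m_u^+$ increases and $m_u^-$ decreases.
Finally, define the monotone envelopes
\begin{align*}
\alpha_u=\max\{0,\omega_u,\dots,\omega_c\},\qquad
\beta_u=\max\{0,1-\omega_1,\dots,1-\omega_u\}.
\end{align*}

\begin{lemma}\label{lem:key}
For $1\le u\le c$,
\begin{align}
B_u:=\frac{\alpha_u}{(m_u^-)^2}+\frac{\beta_u}{(m_u^+)^2}\le3\kappa .
\end{align}
\end{lemma}

\begin{IEEEproof}
Put $\bar y_u=(u-\frac12-\mu)/\sigma$ and $y_u=\bar y_u-\gamma/6$. With
$t=\ln(p/q)$ we have $dG_u/dt=\sigma s_u\propto p^uq^{c+1-u}$.
Differentiating once more gives
\begin{align}
\E[W^2-1;Z\ge u]=s_u(\bar y_u+\gamma/2). \label{eq:second}
\end{align}
Consequently $\omega_u=G_u-\kappa s_uy_u$, that is,
\begin{align}
\omega_u=G_u(1-\kappa y_um_u^+),\qquad
1-\omega_u=(1-G_u)(1+\kappa y_um_u^-). \label{eq:omega}
\end{align}
Since $m_u^+\ge\bar y_u+\frac1{2\sigma}$,
$-m_u^-\le\bar y_u-\frac1{2\sigma}$ and $|\gamma|\le1/\sigma$, we also have
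\begin{align}
-m_u^-\le y_u\le m_u^+. \label{eq:order}
\end{align}
The weight $w$ is concave in $Z$. So the sequence
$1,\omega_1,\dots,\omega_c,0$ first rises, then falls and then rises, where
the first and last phases may be empty. We distinguish three cases.

\emph{Case $\omega_u\le0$.} Then $\alpha_u=0$, and $\beta_u=1-\omega_i$ for
some $i\le u$ with $\omega_i\le0$. By~\eqref{eq:omega} and~\eqref{eq:order},
$\kappa(m_i^+)^2\ge\kappa y_im_i^+\ge1$. Therefore
\begin{align*}
B_u\le\frac{1-\omega_i}{(m_i^+)^2}
=\frac{1-G_i}{(m_i^+)^2}+\kappa G_i\frac{y_i}{m_i^+}\le\kappa .
\end{align*}

\emph{Case $\omega_u\ge1$.} Exchanging the two tails gives $B_u\le\kappa$ in
the same way.

\emph{Case $0<\omega_u<1$.} Then $\alpha_u=\omega_u$ and
$\beta_u=1-\omega_u$. We drop the index $u$. Using $G=m^-/(m^++m^-)$
in~\eqref{eq:omega}, we find
\begin{align}
B=\frac{1-\kappa y(m^+-m^-)}{m^+m^-}. \label{eq:B}
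\end{align}
To bound this we use a discrete version of Sampford's inequality for Mills'
ratio~\cite{sampford}. A log-concave random variable $J$ on $\{0,1,\dots\}$
has a nondecreasing hazard rate, so $\pr(J\ge i+j)\le\pr(J\ge i)\pr(J\ge j)$.
Summing over $i,j\ge1$ gives $\Var J\le\E J(\E J+1)$. We apply this to $Z-u$
given $Z\ge u$, and to $u-1-Z$ given $Z<u$. By~\eqref{eq:second}, both $m=m^+$
and $m=-m^-$ then satisfy
\begin{align*}
1+(\bar y+\gamma/2)m-m^2\le(m-\bar y)^2-\frac1{4\sigma^2},
\end{align*}
where the left side is the conditional variance of $W$. Equivalently,
\begin{align*}
R(m):=2m^2-(3y+\gamma)m+y^2+\frac{\gamma y}3-\frac2{3\kappa}\ge0 .
\end{align*}
In the present case, \eqref{eq:omega} and~\eqref{eq:order} give
$\kappa y^2<1$. Hence $R(y/3)=\frac29y^2-\frac2{3\kappa}<0$. Also
$-m^-\le y/3\le m^+$, so the two roots of $R$ lie in $[-m^-,m^+]$, on opposite
sides of $y/3$. It follows that
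\begin{align*}
\Big(m^+-\frac y3\Big)\Big(m^-+\frac y3\Big)\ge-\frac12R\Big(\frac y3\Big)
=\frac1{3\kappa}-\frac{y^2}9 .
\end{align*}
Expanding the left side gives $3\kappa m^+m^-\ge1-\kappa y(m^+-m^-)$.
By~\eqref{eq:B}, this is the claim.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:gap}]
The maximizer $p$ lies in $(0,1)$, and there $0<a<1$ and $S>0$.

\emph{Step 1: optimality.} Let $D_z=d(\theta_z\|a)$, with $a=a(p)$ held fixed.
For every bias $p'$,
\begin{align*}
K^j(p')=\E_{p'}D_Z-d\big(a(p')\,\|\,a\big).
\end{align*}
As a function of $\ln(p'/(1-p'))$, this has first derivative
$\sigma\E[WD_Z]$ and second derivative $\sigma^2(\E[(W^2-1)D_Z]-Q)$ at $p'=p$.
Hence
\begin{align}
\E[WD_Z]=0,\qquad\E[(W^2-1)D_Z]\le Q, \label{eq:opt}
\end{align}
and therefore
\begin{align}
K^j=\E D_Z\le\kappa Q+\E[wD_Z]. \label{eq:weight}
\end{align}

\emph{Step 2: reduction to thresholds.} By monotonicity, the numbers
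$\nu_u=(\theta_u-\theta_{u-1})s_u/S$ are nonnegative. They sum to $1$, and
\begin{align}
\theta_z-a=S\Big(\sum_{u\le z}\frac{\nu_u}{m_u^-}
-\sum_{u>z}\frac{\nu_u}{m_u^+}\Big). \label{eq:mix}
\end{align}
Write $D_z=D_z^++D_z^-$, where $D^+$ is the part with $\theta_z>a$ and $D^-$
is the part with $\theta_z<a$. The bound $D_z\le(\theta_z-a)^2/(ab)$,
equation~\eqref{eq:mix} and Jensen's inequality give
\begin{align*}
D_z^+\le Q\sum_{u\le z}\frac{\nu_u}{(m_u^-)^2},\qquad
D_z^-\le Q\sum_{u>z}\frac{\nu_u}{(m_u^+)^2}.
\end{align*}
The sequence $D^+$ is nondecreasing with $D_0^+=0$, and $\alpha$ is
nonincreasing. Setting $\alpha_{c+1}=0$ and summing by parts, we obtain
\begin{align*}
\E[wD_Z^+]=\sum_{u=1}^c(D_u^+-D_{u-1}^+)\,\omega_u
\le\sum_{z=1}^cD_z^+(\alpha_z-\alpha_{z+1})
\le Q\sum_{u=1}^c\frac{\nu_u\alpha_u}{(m_u^-)^2}.
\end{align*}
Similarly $D^-$ is nonincreasing with $D_c^-=0$, and with $\beta_0=0$ we obtain
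\begin{align*}
\E[wD_Z^-]=\sum_{u=1}^c(D_{u-1}^--D_u^-)(1-\omega_u)
\le\sum_{z=0}^{c-1}D_z^-(\beta_{z+1}-\beta_z)
\le Q\sum_{u=1}^c\frac{\nu_u\beta_u}{(m_u^+)^2}.
\end{align*}
Lemma~\ref{lem:key}, \eqref{eq:weight} and $\gamma^2\le1/\sigma^2$ now give
\begin{align}
K^j\le4\kappa Q\le\frac{8Q}{3(1+2\gamma^2/9)}. \label{eq:KjQ}
\end{align}

\emph{Step 3: from correlation to information.} We claim that $S\le ea/2$. Let
$s(x)=s_u$ for $x\in(\theta_{u-1},\theta_u]$, and let $s(x)=0$ elsewhere. Then
$0\le s\le\frac12$ and $\int_0^1s=S$. The derivative of $d(x\|a)$ is the
increasing function $L(x)=\ln\frac xa+\ln\frac b{1-x}$. So the first condition
in~\eqref{eq:opt} gives
\begin{align*}
0=\int_0^1s(x)L(x)\,dx\ge\frac12\int_0^{2S}L(x)\,dx
\ge S\ln\frac{2S}{ea}+S\ln\frac b{1-S}.
\end{align*}
The first inequality moves the mass of $s$ to the left, and the second applies
Jensen's inequality to $-\ln(1-x)$. If $S>ea/2$, then both terms on the right
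are positive. This proves the claim.

Applying the claim to the monotone channel $(1-\theta_{c-z})_z$ with bias $q$
gives $S\le eb/2$. Since $|b-a|\le\max\{a,b\}$, \eqref{eq:cells} shows that
$\E\xi\le e|\gamma|/2$ and hence that $Q\le2(1+e|\gamma|/6)K^s$. Combining
this with~\eqref{eq:KjQ},
\begin{align*}
\frac{K^j}{K^s}\le\frac{16}3\cdot\frac{1+e|\gamma|/6}{1+2\gamma^2/9}.
\end{align*}
The maximum of the right side over $\gamma$ is $A$.
\end{IEEEproof}

By Corollary~\ref{cor:det}, no constant below $\pi\ln2$ is possible. The
constant in Theorem~\ref{thm:gap} is thus within a factor $3$ of the best one.

\subsection{Non-monotone channels}

Monotonicity cannot be dropped. Under the marking assumption, there are
attacks that are asymptotically the strongest possible against simple decoders
and the weakest possible against joint decoders.

\begin{proposition}\label{prop:mark}
The largest gap over $\vth\in\pmark$ is $(2\ln2+o(1))c$. It is attained
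asymptotically by attacks with $C^s\sim1/(2c^2\ln2)$ and $C^j\sim1/c$.
\end{proposition}

\begin{IEEEproof}
For the upper bound it suffices to show that
$M=\max_pK^s\ge(1-o(1))/(2c)$, uniformly over $\pmark$. We follow the arcsine
argument of~\cite{huang}. Assume $M\le1/c$, fix $0<\delta<\frac12$, and
consider those $p$ for which $a,b\ge\delta$. The marking assumption gives
$a\le cp$ and $b\le cq$, so $\sigma^2\ge\delta/2$. Then
$\Delta^2\le1/(c\delta)$ by~\eqref{eq:pinsker}. Thus $\xi=o(1)$,
and~\eqref{eq:cells} gives $Q\le(2+o(1))M$. Equivalently,
\begin{align*}
\frac{|da/dp|}{\sqrt{ab}}\le\sqrt{\frac{(2+o(1))cM}{pq}}.
\end{align*}
Since $a$ runs from $0$ to $1$, integration over these $p$ gives
$\pi-4\arcsin\sqrt\delta\le\pi\sqrt{(2+o(1))cM}$. Letting $\delta\to0$ proves
the bound.

For the construction, let $c$ be large and put $\theta_z=z/c+\eta_z$, where
\begin{align*}
\eta_z=\big(\tfrac12-c^{-1/4}\big)(-1)^z\varphi_z\,
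\mathbf 1\{|z-c/2|\le c^{3/4}\},\qquad
\varphi_z=\exp\Big(-\frac{(z-c/2)^2}{2c^{4/3}}\Big).
\end{align*}
This channel lies in $\pmark$. At $p=\frac12$ we have $\varphi_Z\to1$ and
$h(\theta_Z)\to0$ in probability, and $a\to\frac12$. Hence $K^j\to\ln2$.

Next we show that $\E\eta_{Z'}$ and $\E\eta_{Z'+1}$ are $o(1/c)$, uniformly in
$p$. For $p\notin[\frac14,\frac34]$ this follows from Hoeffding's inequality.
For the other $p$, removing the indicator changes $\eta_z$ by at most
$\exp(-c^{1/6}/2)$. Write $\varphi_z=\E e^{\mathrm iT(z-c/2)}$, with $T$
centred normal of variance $c^{-4/3}$. For $j\in\{0,1\}$,
\begin{align*}
\big|\E(-1)^{Z'}\varphi_{Z'+j}\big|\le\E|q-pe^{\mathrm iT}|^{c-1}
\le\pr(|T|>\pi/2)+(5/8)^{(c-1)/2}=o(1/c).
\end{align*}
It follows that $da/dp=c\Delta=1+o(1)$ uniformly. Therefore $a=(1+o(1))p$,
$b=(1+o(1))q$ and $Q=(1+o(1))/c$. The negative values of $\xi$ are $O(1/c)$,
so~\eqref{eq:cells} gives $K^s\le(1+o(1))/(2c)$ for all $p$.
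\end{IEEEproof}

Without the marking assumption the gap can be exponential. This reflects the
classical ill-conditioning of the Bernstein basis~\cite{lyche}.

\begin{proposition}\label{prop:exp}
The supremum of the gap over all channels is $4^{c+O(\log c)}$.
\end{proposition}

\begin{IEEEproof}
The Legendre polynomials $P_i$ satisfy $|P_i|\le1$ and $|P_i'|\le i(i+1)/2$ on
$[-1,1]$, and
\begin{align}
P_i(1-2p)=\sum_z(-1)^z\binom iz^2p^zq^{i-z}. \label{eq:legendre}
\end{align}
For the lower bound, let $c\ge2$ and
$N=\binom c{\lfloor c/2\rfloor}\ge2^c/(c+1)$, and take
$\theta_z=\frac12+(-1)^z\binom cz/(2N)$. Then
$a=\frac12+P_c(1-2p)/(2N)\in[\frac14,\frac34]$, so $K^s\le Q=O(c^3/N^2)$. At
$p=\frac12$ we have $\theta_Z\in\{0,1\}$ with probability at least $1/(c+1)$.
Hence $K^j\ge\ln(4/3)/(c+1)$.

For the upper bound, let the entries of $\vth$ span an interval of length
$\delta$ and midpoint $r$. After flipping the output we may assume
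$r\le\frac12$. Then
\begin{align*}
K^j\le\E\,d(\theta_Z\|r)\le\frac{\delta^2}{2r},\qquad K^s\ge\frac{S^2}{4r},
\end{align*}
where the second bound uses $d(x\|y)\ge(x-y)^2/(2\max\{x,y\})$. Integrating
$da/dp=S\sqrt{c/(pq)}$ shows that $|a(p)-a(0)|\le M:=\pi\sqrt c\max_p|S|$. So
the coefficient of $P_i(1-2p)$ in $a(p)-a(0)$ is at most $(2i+1)M$ in absolute
value.

The numbers $\theta_z-\theta_0$ are the degree-$c$ Bernstein coefficients of
$a(p)-a(0)$. Raising the degree only averages Bernstein coefficients, so
by~\eqref{eq:legendre} those of $P_i(1-2p)$ are at most $2^c$ in absolute
value. Therefore $\delta\le2(c+1)^22^cM$, and the gap is at most
$8\pi^2c(c+1)^44^c$.
\end{IEEEproof}

\section{Discussion}
\label{sec:discussion}

The factor $\log_2e$ found in~\cite{laarhoven} is an extreme case: it is
asymptotically the least that simple decoding can lose against any
deterministic attack. Noiseless thresholds between $2$ and $c-1$ lose strictly
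more, but never more than $\pi\ln2$.

Theorem~\ref{thm:gap} covers every group testing channel
in~\cite{laarhoven}, for all noise levels and all thresholds, and every
specific attack there except minority voting. It also covers channels that
vary arbitrarily with $c$, including the nearly noiseless monotone ones for
which the bounds of~\cite{cheng} were not shown to match. The simple decoder
can use the same code distribution as the joint decoder.

The theorem also limits the tuple decoders discussed in~\cite{laarhoven}. The
natural rate $I(X_1,\dots,X_t;Y)/t$ for tuples of size $t$ lies between the
rates for $t=1$ and $t=c$. After optimizing $p$, no tuple size improves on
simple decoding by a factor $6.37$ for any monotone channel. For
non-monotone attacks, Proposition~\ref{prop:mark} shows that joint decoding
can change the order of the code length from $c^2\log n$ to $c\log n$.

\section{Open problems}
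\label{sec:open}

\subsection{The best constant for monotone channels}

We conjecture that $C^j\le(\pi\ln2)\,C^s$ for every monotone channel, so that
majority voting is asymptotically the worst case. We have proved this only for
threshold channels with or without symmetric noise. In general our results
place the best constant between $\pi\ln2$ and $6.37$.

\subsection{Ordering the thresholds}

Numerical evidence in~\cite{laarhoven} suggests that $C^s(\ththr)$ decreases
strictly for $1\le u\le(c+1)/2$. Theorem~\ref{thm:max} proves that the maximum
is at $u=1$, and Proposition~\ref{prop:thr} gives the order of the decay.
Comparing consecutive thresholds $u\ge2$ for every $c$ remains open.

\end{document}
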